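\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\g}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Cohomology Rings of Moduli Spaces over Real Surfaces]{Intersection Pairings and Cohomology Rings of Moduli Spaces over Real Surfaces}
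\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli spaces of stable Real vector bundles of even rank $2m$ and coprime degree over a Real surface. On each of them we evaluate every intersection pairing of rational classes coming from the classifying space of the gauge group, in terms of known pairings on a complex moduli space of rank $m$. We decide exactly when these classes generate the cohomology, and we determine the cohomology ring whenever they do. In particular, the Real analogue of the Atiyah--Bott generation theorem has counterexamples in every even rank. We also identify the cohomology rings of two families of semistable moduli stacks with those of complex moduli stacks of half the rank.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Gauge groups over Real surfaces are studied largely because their classifying spaces approximate the real loci of moduli spaces of stable vector bundles (see \cite{BHH} and \cite{Sch}). Homotopy decompositions of these groups were given in \cite{We}, where several of the odd primary results require the rank to be odd. With mod $2$ coefficients, the passage from the gauge group to the moduli space was carried out in \cite{LS} and \cite{B1}; see also \cite{DN}. Less is known with rational coefficients, because the normal bundles of the Harder--Narasimhan strata need not be orientable. The cohomology ring was found in rank two in \cite{B2}, apart from one exceptional class of bundles, and \cite{B3} gives Betti numbers in higher rank through a range of low degrees.

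Over the complex numbers the ring is determined by two theorems. The classes coming from the gauge group generate \cite{AB}, and their intersection pairings are given by the formulas of Witten and of Jeffrey and Kirwan \cite{Wi,JK}. In this paper we settle the Real counterparts of both theorems in every even rank.

We first fix notation and state the results, and the proofs follow in Section \ref{secproofs}. In Section \ref{sectables} we tabulate the cases that occur in low genus and compare with earlier calculations.

\subsection{Definitions}

Cohomology has rational coefficients unless a local system is displayed.

A \textit{Real surface} $(X,\sigma)$ is a compact connected Riemann surface with an antiholomorphic involution. Its \textit{type} is $(g,r,a)$, where $g$ is the genus, $r$ is the number of \textit{real circles} making up $X^\sigma$, and $a$ is $0$ or $1$ according as $X/\sigma$ is orientable or not. We assume that $g\geq2$.

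A \textit{Real bundle} is a holomorphic vector bundle $E$ with an antilinear, antiholomorphic lift $\tau$ of $\sigma$ such that $\tau^2=1$. For a \textit{Quaternionic bundle} we require $\tau^2=-1$ instead. A real circle is \textit{odd} for a Real bundle if $E^\tau$ is non-orientable over it. The \textit{class} of the bundle is $\gamma=(n,d,w)$, where $n$ is the rank, $d$ is the degree and $w$ is the set of odd circles. It is a complete topological invariant, subject only to $|w|\equiv d \bmod 2$ \cite{BHH}.

\begin{definition}
A set of real circles is \textit{separating} if its complement in $X$ is disconnected.
\end{definition}

The only separating set is the set of all real circles on a surface with $a=0$. The circles of any other set are linearly independent in $H_1(X)$.

Let $\M_\gamma$ be the stack of Real bundles of class $\gamma$, and let $\E$ be the universal complex vector bundle on $\M_\gamma\times X$. This stack has the homotopy type of $B\g$, where $\g$ is the gauge group of a bundle of class $\gamma$. When $n$ and $d$ are coprime, the stable bundles form a closed connected manifold $M_\gamma$ of dimension $n^2(g-1)+1$. For even $n$ these manifolds are exactly the components of the real locus of the complex moduli space \cite{BHH,Sch}. The semistable stack $\M^{ss}_\gamma$ fibres over $M_\gamma$ with fibre $B\R^*$, so the two have the same cohomology.

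\begin{definition}
The \textit{Kirwan map} is the restriction $H^*(B\g)\rightarrow H^*(M_\gamma)$.
\end{definition}

Our results compare Real bundles of rank $2m$ with complex bundles of rank $m$. Let $\N_{m,e}$ be the stack of holomorphic bundles of rank $m$ and degree $e$ on $X$, with universal bundle $\F$, and put $A=H^*(\N_{m,e})$. Write $P_k=k!\,\ch_k$. By \cite{AB}, $A$ is the free graded commutative algebra on the slant products $P_k(\F)/\lambda$ of positive degree, where $1\leq k\leq m$ and $\lambda$ runs through a basis of $H_*(X)$. The same is true with $c_k$ in place of $P_k$. Let $H_1^\pm$ be the eigenspaces of $\sigma$ on $H_1(X)$; they are complementary Lagrangian subspaces.

\begin{definition}
We bigrade $A$, and for any class $\gamma$ of rank $2m$ we define a ring homomorphism $\kappa\colon A\rightarrow H^*(\M_\gamma)$, by the following table.
\[\renewcommand{\arraystretch}{1.5}
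\begin{array}{|c||c|c|}\hline
\lambda\in & \mbox{Bidegree of } P_k(\F)/\lambda & \kappa(P_k(\F)/\lambda)\\ \hline\hline
H_0(X) & (k,k) & \frac12P_{2k}(\E)/\lambda\\ \hline
H_1^+ & (k-1,k) & \frac12P_{2k}(\E)/\lambda\\ \hline
H_1^- & (k,k-1) & \frac{k}{4k-2}P_{2k-1}(\E)/\lambda\\ \hline
H_2(X) & (k-1,k-1) & \frac{k}{4k-2}P_{2k-1}(\E)/\lambda\\ \hline
\end{array}\]
Thus $\kappa$ sends bidegree $(p,q)$ to degree $p+3q$.
\end{definition}

\begin{definition}\label{defN}
Let $n=2m$ and $d=2e+1$ be coprime, put $\mu=d/n$, and fix $x\in X$. We write $N$ for the moduli space of pairs of bundles $F\subset F^+$ such that $F$ has rank $m$ and degree $e$, $F^+/F$ has length one at $x$, all non-zero subbundles of $F$ have slope less than $\mu$, and all non-zero quotient bundles of $F^+$ have slope greater than $\mu$.
\end{definition}

This is the moduli space of stable parabolic bundles with weights $(0,\frac12)$ and multiplicities $(m-1,1)$ at $x$ \cite{MS}. It is a connected smooth complex projective variety of dimension $D=m^2(g-1)+m$, and it does not involve $\sigma$. We normalise the universal pair so that $\F^+/\F$ is the trivial line bundle on $N\times\{x\}$. Then $\F$ gives a homomorphism $A\rightarrow H^*(N)$.

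\subsection{Main Results for Real Bundles}\label{secmain}

In the first four statements, $n=2m$ and $d=2e+1$ are coprime, $w=\{C_1,\dots,C_s\}$ and $M=M_{(n,d,w)}$. Thus $s$ is odd. We take $x\in C_1$ in Definition \ref{defN}, orient the circles, and define elements of $A$ by
\[b_0=c_m(\F)/[\mathrm{pt}],\qquad b_j=c_m(\F)/[C_j]\quad(1\leq j\leq s).\]
We begin by naming the classes that come from the gauge group.

\begin{prop}\label{propgauge}
If $w$ is not separating, then there are classes $\zeta_2,\dots,\zeta_s$ of degree $2n-1$ which, together with $\kappa$, give an isomorphism
\[A/(b_0,b_1,\dots,b_s)\otimes\Lambda(\zeta_2,\dots,\zeta_s)\cong H^*(B\g).\]
\end{prop}

The $\zeta_j$ are constructed and normalised in Section \ref{sechecke}. Our first theorem evaluates all pairings of these classes, on every component of the real locus.

\begin{theorem}\label{thmpair}
The manifold $M$ is orientable.
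\begin{enumerate}
\item Suppose that $w$ is not separating. For a suitable orientation and all $y\in A$,
\[\int_M\kappa(y)\,\zeta_2\cdots\zeta_s=\frac12\int_N y\,b_1\cdots b_s .\]
If any of the $\zeta_j$ are omitted, then the integral on the left is zero.
\item If $w$ is separating, then every class in $H^*(B\g)$ has integral zero over $M$.
\end{enumerate}
\end{theorem}

The integrals over $N$ are known. They are given by Witten's formulas \cite{Wi,Me}, and are also determined recursively in \cite{Mor}. We next decide when the gauge group accounts for all of the cohomology. With mod $2$ coefficients it always does \cite{LS,B1}.

\begin{theorem}\label{thmsurj}
The Kirwan map is surjective if and only if $w$ is not separating and either $s=1$ or $n=2$. If $w$ is not separating, $s\geq3$ and $n\geq4$, then its cokernel has dimension at least $\sum_{i=0}^{s-3}\binom gi$.
\end{theorem}

Together these theorems determine the ring.

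\begin{theorem}\label{thmring}
Whenever the Kirwan map is surjective, $\kappa$ induces a ring isomorphism
\[H^*(N)/\Ann(b_1\cdots b_s)\otimes\Lambda(\zeta_2,\dots,\zeta_s)\cong H^*(M).\]
In particular, if $w$ is a single non-separating circle, then $H^*(M)\cong H^*(N)/\Ann(b_1)$, and this graded ring depends only on $g$, $n$ and $d$.
\end{theorem}

In the remaining cases we do not determine the whole of $H^*(M)$.

Underlying these results is the following statement about bundles with no odd circles. It needs no coprimality and allows $r=0$.

\begin{theorem}\label{thmhalf}
For all $m\geq 1$ and $e\in\Z$, the map $\kappa$ induces a ring isomorphism
\[H^*(\N^{ss}_{m,e})\cong H^*(\M^{ss}_{(2m,2e,\emptyset)}).\]
The bigrading of $A$ descends to the left hand side, where over $\C$ it is conjugate to the Hodge bigrading. Bidegree $(p,q)$ corresponds to degree $p+3q$ on the right.
\end{theorem}

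\subsection{Main Results for Quaternionic Bundles}

A Quaternionic bundle of even rank has even degree, and is determined topologically by these two numbers \cite{BHH}. We write $\M_{Q,2m,2e}$ for the corresponding stack and define $\kappa$ by the same table.

\begin{theorem}\label{thmquat}
For all $m\geq1$ and $e\in\Z$, the map $\kappa$ induces a ring isomorphism $H^*(\N^{ss}_{m,e})\cong H^*(\M^{ss}_{Q,2m,2e})$.
\end{theorem}

\section{Proofs of Statements}\label{secproofs}

We work with Real bundles until Section \ref{secquat}. Every bounded open substack of the stacks below is a quotient of a finite dimensional manifold by a Lie group, and its cohomology is that of the Borel construction. Thom and Gysin sequences are therefore available.

All local systems have rank one and monodromy $\pm1$. On a product of connected spaces such a system is an exterior product. For a point $x$ on a real circle $C$, let $V_x$ be the real vector bundle on $\M_\gamma$ with fibre $E_x^\tau$, and let $\alpha_C$ be its orientation system. For a set $S$ of real circles put $\alpha_S=\bigotimes_{C\in S}\alpha_C$. The sum of two such sets means their symmetric difference.

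\begin{lemma}\label{lemloop}
Let $\phi\colon S^1\times Y\rightarrow Y$ restrict to the identity on $\{1\}\times Y$. If $L$ has monodromy $-1$ along every loop $\phi(-,y)$, then $H^*(Y;L)=0$.
\end{lemma}
\begin{proof}
The identity of $H^*(Y;L)$ factors through $H^*(S^1\times Y;\phi^*L)$, which vanishes by the K\"unneth theorem.
\end{proof}

\subsection{Mapping Spaces}\label{secmap}

Betti numbers of classifying spaces of Real gauge groups were computed in \cite{B2,B3} with the Eilenberg--Moore spectral sequence. We need generators and twisted coefficients, so we argue directly.

Let $n=2m$. The stack $\M_\gamma$ is homotopy equivalent to a component of $\Map_{\Z_2}(X,BU(n))$ \cite{B1}. For a set $S$ of real circles, let $X_S$ be the complement of small invariant open annuli around them. An equivariant extension over one annulus is a homotopy from a given loop in $BU(n)$ to a loop in $BO(n)$. Since $BU(n)$ is simply connected, we have a fibration
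\begin{equation}\label{eqfib}
\prod_{C\in S}L(U(n)/O(n))\rightarrow\Map_{\Z_2}(X,BU(n))\rightarrow\Map_{\Z_2}(X_S,BU(n)),
\end{equation}
where $L$ denotes the free loop space. The circle $C$ is odd exactly when the corresponding loop is odd in $\pi_1(U(n)/O(n))=\Z$. The system $\alpha_C$ restricts to the system $\alpha$ pulled back by evaluation from the double cover $U(n)/SO(n)$.

Let $K=\prod_{k=1}^nK(\Q,2k)$, with the involution acting by $(-1)^k$ on the $k$-th factor. The classes $P_k$ give an equivariant map $BU(n)\rightarrow K$. Passing to homotopy fibres of the inclusions of the fixed sets gives a map
\[U(n)/O(n)\rightarrow\Phi=\prod_{i=1}^mK(\Q,4i-3).\]

\begin{lemma}\label{lemL}
Let $Z$ be a component of $L(U(n)/O(n))$. If its loops are odd, then $H^*(Z;\alpha)=0$. If they are even, then $H^i(Z;\alpha)=0$ for $i<n-1$, and $Z$ maps to a component of $L\Phi$ by a rational homology equivalence.
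\end{lemma}
\begin{proof}
In the odd case apply Lemma \ref{lemloop} to the rotation of loops.

In the even case $Z$ is the quotient of a component of $L(U(n)/SO(n))$ by the covering involution. The Cartan model shows that $U(n)/SO(n)$ is rationally $\Phi\times S^n$, where $H^n(S^n)$ is spanned by the Euler class $v$. The involution negates $v$ and fixes the other generators. By \cite{VS}, a model of $LS^n$ is
\[\Q[v]/(v^2)\otimes\Lambda(\bar v)\otimes\Q[z],\qquad |\bar v|=n-1,\quad |z|=2n-2,\quad dz=2v\bar v .\]
Its reduced cohomology has basis $vz^k,\bar vz^k$ for $k\geq0$. All of these classes are anti-invariant, and both assertions follow.
\end{proof}

The Serre spectral sequence of (\ref{eqfib}) now gives the following.

\begin{lemma}\label{lemtwist}
Let $\gamma=(n,d,w)$ with $n$ even. If $S$ meets $w$, then $H^*(\M_\gamma;\alpha_S)=0$. In any case $H^i(\M_\gamma;\alpha_S)=0$ for $i<(n-1)|S|$. \qed
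\end{lemma}

\begin{prop}\label{propfree}
The map $\kappa\colon A\rightarrow H^*(\M_{(2m,2e,\emptyset)})$ is an isomorphism.
\end{prop}
\begin{proof}
A component of $\Map_{\Z_2}(X,K)$ is a product of Eilenberg--Mac Lane spaces. Its cohomology is free on the classes $P_k/\lambda$ of positive degree with $k\leq n$ and $\sigma_*\lambda=(-1)^k\lambda$. Up to non-zero scalars, these pull back to the images under $\kappa$ of the generators of $A$. So we must show that our stack maps to this component by a rational homology equivalence.

Let $S$ consist of all real circles, and compare (\ref{eqfib}) with the analogous fibration for $K$, whose fibre is $(L\Phi)^r$. The involution on $X_S$ is free. The two bases are therefore spaces of sections over $X_S/\sigma$, of a bundle with fibre $BU(n)$ and of its fibrewise rationalisation. The components of such section spaces are nilpotent, and the map between them is a rationalisation \cite{Mo}.

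The fundamental groups of the bases act by translations on the sets of components $\Z^r\subset\Q^r$ of the fibres. Pass to the covers of the bases given by the kernels of these actions. Rationalisation of nilpotent groups is exact, so the map of bases is still a rationalisation, and the fibres are now connected. The map of fibres is a homology equivalence by Lemma \ref{lemL}. The second fibration is principal, so its homology local system is trivial, and hence so is that of the first. We conclude by comparing Serre spectral sequences.
\end{proof}

\subsection{Hecke Modifications}\label{sechecke}

We create odd circles one at a time, using the Hecke correspondence of \cite{NR} at a real point $x\in C$. Let $\M'$ and $\M$ be the stacks of classes $(n,d',w')$ and $(n,d'\pm1,w'\cup\{C\})$, where $n=2m$ and $C\notin w'$. Let $\PP$ be the stack of pairs $(E',E)\in\M'\times\M$ with an inclusion of one in the other, whose quotient has length one at $x$. The projections
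\[\M'\xleftarrow{\ \pi'\ }\PP\xrightarrow{\ \pi\ }\M\]
are projectivisations of $V_x$ or its dual. They pull $\alpha_C$ back to the same system, which we call $\alpha$.

Since $n$ is even, each projective bundle has the same cohomology as the associated sphere bundle, for coefficients pulled back from the base. Lemma \ref{lemtwist} gives $H^*(\M;\alpha)=0$, so the Gysin sequences of $\pi$ give isomorphisms
\[\pi^*\colon H^*(\M)\rightarrow H^*(\PP),\qquad \pi_*\colon H^{*+n-1}(\PP;\alpha)\rightarrow H^*(\M).\]
We regard $(\pi^*)^{-1}\pi'^*$ as a ring homomorphism $H^*(\M')\rightarrow H^*(\M)$. It commutes with $\kappa$. Indeed the two universal bundles differ by a complexified real line bundle on $\PP\times\{x\}$, so their rational Chern characters differ only by the class of a point of $X$.

The bundle $\E^\tau$ on $\M'\times C$ has orientation system $\alpha$. Let $\eps\in H^n(\M';\alpha)$ and $\bar\eps\in H^{n-1}(\M';\alpha)$ be the slant products of its Euler class with $[x]$ and $[C]$. The square of the Euler class is the top Pontryagin class, and the $\frac12P_{2k}(\E)$ are the power sums of the Pontryagin roots. Writing $b=c_m(\F)/[C]$, Newton's identities give
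\begin{equation}\label{eqeuler}
\eps^2=\kappa(b_0),\qquad 2\eps\bar\eps=\pm\kappa(b).
\end{equation}

\begin{lemma}\label{lemfibre}
We have $\pi_*\pi'^*\bar\eps=\pm1$. Hence $H^*(\PP;\alpha)$ is a free $H^*(\PP)$-module on $\bar\eps$.
\end{lemma}
\begin{proof}
By duality we may assume that $E'\subset E$. Fix $E$, so that the fibre of $\pi$ is the space of hyperplanes in $E_x^\tau$. A nowhere zero section $\xi$ of $(E^\tau)^*$ over $C$ restricts to a section of $(E'^\tau)^*$ over $\R P^{n-1}\times C$. This section vanishes only at $(\ker\xi_x,x)$. Choose a local frame $f_1,\dots,f_n$ of $E^\tau$ with $\xi=f_1^*$, and a local coordinate $t$ at $x$. Near the zero, $E'^\tau$ has the frame $tf_1,f_2+h_2f_1,\dots,f_n+h_nf_1$, where the $h_i$ are coordinates on $\R P^{n-1}$. The section is $(t,h_2,\dots,h_n)$, so the Euler number is $\pm1$.
\end{proof}

Let $\Y$ be the complement of the zero section in $V_x\oplus V_x$ over $\M'$. The locus where the first vector vanishes has normal bundle $V_x$. Both this locus and its complement are homotopy equivalent to the sphere bundle of $V_x$, and a rotation shows that their inclusions are homotopic. We obtain an exact sequence
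\begin{equation}\label{eqjoin}
H^{k-n}(\PP;\alpha)\xrightarrow{\iota_*}H^k(\Y)\xrightarrow{\res}H^k(\PP)\xrightarrow{\partial}H^{k-n+1}(\PP;\alpha)\xrightarrow{\iota_*}H^{k+1}(\Y).
\end{equation}
The map $\partial$ is integration over the normal spheres, so it is a non-zero multiple of $\pi'^*\pi'_*$. The projection formula and (\ref{eqeuler}) give
\begin{equation}\label{eqproj}
\iota_*(\bar\eps\cdot\res z)=\pm\tfrac12\kappa(b)\,z .
\end{equation}

\begin{lemma}\label{lemjoin}
\begin{enumerate}
\item If $H^*(\Y)$ is free over the exterior algebra on $\kappa(b)$, then $\res$ induces an isomorphism $H^*(\Y)/(\kappa(b))\cong H^*(\PP)$.
\item If $\kappa(b)=0$ in $H^*(\M')$, then $\iota_*=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on the degree that $\res$ is onto. Let $y\in H^k(\PP)$. By Lemma \ref{lemfibre} and the induction hypothesis, $\partial y=\bar\eps\cdot\res z$ for some $z$ of degree $k-2n+2$. Then $\kappa(b)z=0$ by (\ref{eqproj}), so $z$ is a multiple of $\kappa(b)$. It therefore lies in the image of $\iota_*$, and $\res z=0$. Thus $\partial y=0$, as required. By (\ref{eqproj}), the image of $\iota_*$ is now the ideal generated by $\kappa(b)$.

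(2) An oriented odd sphere bundle has a rational model obtained by adjoining one exterior generator to a model of the base. Fibre integration followed by pull-back is differentiation in that generator. Applying this over the orientation cover, we see that $\partial$ is a derivation. So $\partial y=\bar\eps\cdot\partial'y$ defines a derivation $\partial'$ of $H^*(\PP)$ of degree $2-2n$. By (\ref{eqproj}) we have $\iota_*\bar\eps=0$, so there is a class $\phi$ with $\partial'\phi=1$. Every $y$ is then the image under $\partial'$ of the finite sum
\[\sum_{k\geq0}\frac{(-1)^k}{(k+1)!}\,\phi^{k+1}\partial'^ky .\]
Hence $\partial$ is onto and $\iota_*=0$.
\end{proof}

In the notation of Section \ref{secmain}, let $\M_j$ be the stack of rank $n$ with odd circles $C_1,\dots,C_j$, and with degree $d$ for odd $j$ and $d-1$ for even $j$. Choose $x_j\in C_j$, with $x_1$ the point used to define $N$. Let $\PP_j$ be the correspondence at $x_j$ between $\M_{j-1}$ and $\M_j$.

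\begin{proof}[Proof of Proposition \ref{propgauge}]
We show by induction that
\begin{equation}\label{eqMj}
H^*(\M_j)=A/(b_0,\dots,b_j)\otimes\Lambda(\zeta_2,\dots,\zeta_j)
\end{equation}
whenever $j\geq 1$ and $\{C_1,\dots,C_j\}$ is not separating. In that case $b_0,\dots,b_j$ are part of a free generating set of $A$.

The Euler class of $\Y\rightarrow\M_{j-1}$ is $\kappa(b_0)$. For $j=1$, Proposition \ref{propfree} gives $H^*(\Y)=A/(b_0)$. For $j\geq2$ the Euler class vanishes, so $H^*(\Y)=H^*(\M_{j-1})\otimes\Lambda(\zeta_j)$ with $\zeta_j$ of degree $2n-1$. In both cases Lemma \ref{lemjoin} (1) applies.
\end{proof}

It remains to normalise $\zeta_j$. For $j\geq2$ consider the degree preserving map
\[\Theta_j=\pi'_*\pi_*^{-1}\colon H^*(\M_j)\rightarrow H^*(\M_{j-1}).\]
Up to sign it is $H^*(\M_{j-1})$-linear, and $\Theta_j(1)=\pm\pi'_*\pi'^*\bar\eps=0$. Its image is therefore the ideal generated by $\Theta_j(\zeta_j)$. By the Gysin sequence of $\pi'$, this image is also the annihilator of $\eps$. It contains the non-zero class $\kappa(b_j)$, since $\eps\kappa(b_j)=\pm2\kappa(b_0)\bar\eps=0$. As $\zeta_j$ and $\kappa(b_j)$ have the same degree, we may rescale $\zeta_j$ so that $\Theta_j(\zeta_j)=\kappa(b_j)$. Then
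\begin{equation}\label{eqtheta}
\Theta_j(z_0+z_1\zeta_j)=\pm z_1\kappa(b_j)\qquad\mbox{for } z_0,z_1\in H^*(\M_{j-1}).
\end{equation}

\subsection{Strata and their Orientations}\label{secstrata}

We use a coarsening of the Harder--Narasimhan stratification. Fix an irrational number $\nu$. Let $\M_\gamma^+$ and $\M_\gamma^-$ be the open substacks on which all Harder--Narasimhan slopes are greater than $\nu$ and less than $\nu$ respectively. Every bundle lies in a unique exact sequence
\[0\rightarrow E_1\rightarrow E\rightarrow E_2\rightarrow0,\qquad E_1\in\M^+_{\gamma_1},\quad E_2\in\M^-_{\gamma_2}.\]
Write $\gamma_i=(n_i,d_i,w_i)$, so that $w=w_1+w_2$. The quotient $E_2$ is the unique quotient sheaf $Q$ of $E$ maximising $\nu\rk Q-\deg Q$, and we denote the maximum by $\delta(E)$.

The function $\delta$ is upper semicontinuous, and its value determines $(n_2,d_2)$. We call the sets $\{\delta\leq h\}$ \textit{standard open sets}. The smallest non-empty one is $\M_\gamma^+$ or $\M_\gamma^-$, and it equals $\M^{ss}_\gamma$ when $\nu$ is close enough to $d/n$.

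The other level sets of $\delta$ are disjoint unions of \textit{strata} $\mathcal S(\gamma_1,\gamma_2)$ with $n_1,n_2>0$. Since $\Hom(E_1,E_2)=0$, the usual deformation theory applies (see \cite[Section 7]{AB} and \cite{LS}). A stratum is the smooth stack of all extensions as above, so it is homotopy equivalent to $\M^+_{\gamma_1}\times\M^-_{\gamma_2}$. Its normal bundle is $\Ext^1(E_1,E_2)^\tau$, of rank
\begin{equation}\label{eqcodim}
n_1n_2(g-1)+n_2d_1-n_1d_2 .
\end{equation}
Only finitely many strata have codimension below a given bound. We use the same terminology for $\N_{m,e}$.

Let $o$ be the orientation system of the real determinant of $R\Hom(E_1,E_2)$ on $\M_{\gamma_1}\times\M_{\gamma_2}$. For coefficients $L$, a stratum contributes $H^*(\mathcal S;L\otimes o)$ to the Thom--Gysin sequence. We call the stratum \textit{negligible} if this group is zero, and \textit{perfect} if its Gysin map is injective. Removing a perfect stratum induces a surjection in cohomology.

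For line bundles, part (2) of the next lemma was observed in \cite{B2}, using \cite{OT}.

\begin{lemma}\label{lemor}
Let $W$ be a non-separating set of real circles, possibly empty. For $\gamma=(n,d,w)$ with $n$ even, put $L_\gamma=\alpha_{W+w}$.
\begin{enumerate}
\item If $n_1,n_2$ are even, then $o=\alpha_{w_2}\boxtimes\alpha_{w_1}$, and so $L_\gamma\otimes o=L_{\gamma_1}\boxtimes L_{\gamma_2}$.
\item If $n_1,n_2$ are odd, then $\M^+_{\gamma_1}$ has no cohomology with coefficients in the first factor of $L_\gamma\otimes o$. In particular the stratum is negligible.
\item If $w\not\subset W$, then $H^*(U;L_\gamma)=0$ for every standard open set $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) To find the first factor we may fix $E_2=\OO^{n_2-1}\oplus\OO(\Delta)$ for an invariant divisor $\Delta$. The determinant is then the $n_2$-th power of $\det R\Gamma(E_1^*)$, twisted by the determinants of the fibres of $E_1^*$ along $\Delta$. The even power and the conjugate pairs of points contribute trivially, and the real points contribute $\alpha_{w_2}$. The second factor is found in the same way.

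(2) We apply Lemma \ref{lemloop} to $E_1\mapsto E_1(\Delta_0-\Delta_t)$, for a loop $\Delta_t$ of reduced invariant divisors. Let $H=E_1^*\otimes E_2$, which has odd rank. The sequence
\[0\rightarrow H(-\Delta_0)\rightarrow H(\Delta_t-\Delta_0)\rightarrow (H(-\Delta_0)\otimes TX)|_{\Delta_t}\rightarrow0\]
shows that the monodromy of $o$ is that of the orientation of the last term. Since $W$ is not separating, either some real circle $C$ is not in $W$, or $a=1$.

In the first case let $\Delta_t$ be a point travelling once around $C$. Then $o$ has monodromy $1$ if $C\in w$, and $-1$ otherwise. The system $\alpha_C$ has monodromy $(-1)^{n_1}=-1$, and the systems of the other circles have trivial monodromy. As $\alpha_C$ occurs in $L_\gamma$ exactly when $C\in w$, the total monodromy is $-1$.

In the second case let $\Delta_t=z_t+\sigma z_t$, where $z_t$ is a path from $z_0$ to $\sigma z_0$ avoiding $X^\sigma$. The real part of the last term is a complex vector space of odd dimension, which returns to itself by an antilinear map. So $o$ has monodromy $-1$, whereas $L_\gamma$ has trivial monodromy.

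(3) This holds for the whole stack by Lemma \ref{lemtwist}. One of $w_1,w_2$ is not contained in $W$, so every stratum is negligible by (1), (2) and induction on the rank.
\end{proof}

Restricting (1) to the diagonal shows that $R\Hom(E,E)^\tau$ is orientable in even rank. Hence $\M_\gamma$ and $M_\gamma$ are orientable.

Let $\Psi\colon\N_{m,e}\rightarrow\M_{(2m,2e,\emptyset)}$ be the map $F\mapsto F\oplus\sigma^*\overline F$, and write $U^c=\Psi^{-1}U$ for an open set $U$. The next statement adapts the Atiyah--Bott lemma.

\begin{lemma}\label{lemAB}
Let $n_1$ be even and $w_1=\emptyset$, and suppose that $\Psi^*$ is injective on $H^*(\M^+_{\gamma_1};L)$. Then for any $Y\rightarrow\M^-_{\gamma_2}$ and any local system $L'$ on $Y$, multiplication by the Euler class of $\Ext^1(E_1,E_2)^\tau$ is injective on $H^*(\M^+_{\gamma_1}\times Y;L\boxtimes L')$. The same holds with the two factors exchanged.
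\end{lemma}
\begin{proof}
Pull back to $B\C^*\times(\M^+_{\gamma_1})^c\times Y$, letting $\C^*$ act on $F$ by scalars. This is injective in cohomology. The bundle becomes the complex bundle $\Ext^1(F,E_2)$, on which $\C^*$ has weight $-1$. Up to sign, its Euler class is a monic polynomial in the generator $u\in H^2(B\C^*)$, so it is not a zero divisor.
\end{proof}

\subsection{Case: No Odd Circles}\label{sechalf}

The group $Sp=Sp(H_1(X))$ acts on $A$ through its action on the classes $\lambda$. The weight $q-p$ of a class of bidegree $(p,q)$ is given by the cocharacter of $Sp$ associated to $H_1^+\oplus H_1^-$. We first collect some standard facts.

\begin{lemma}\label{lemSp}
Let $Y$ be a standard open set of $\N_{m,e}$, or let $Y=N$. Then $A\rightarrow H^*(Y)$ is surjective and its kernel is $Sp$-invariant.
\end{lemma}
\begin{proof}
For open unions of Harder--Narasimhan strata, surjectivity is proved in \cite{AB}. For $N$ we use the argument of \cite{Be}. On $N\times N$, the obstruction to lifting $F_1^+\rightarrow\OO_x$ to $F_2^+$ is a section of the rank $D$ bundle $\Ext^1(F_1^+,F_2)$. A lift is an isomorphism, since its kernel and cokernel have equal rank and degree and would otherwise violate Definition \ref{defN}. So the section vanishes exactly on the diagonal. The K\"unneth components of the top Chern class therefore span $H^*(N)$, and they come from $A$ by Grothendieck--Riemann--Roch.

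The semistable stack and $N$, together with their topological universal bundles, are described up to homotopy by projectively flat unitary connections \cite{AB,Da,MS}. This description does not involve the complex structure of $X$. In these two cases the kernel is thus preserved by the mapping class group, whose image $Sp(2g,\Z)$ is Zariski dense. Finally, by \cite{AB} a class vanishes on an open union of Harder--Narasimhan strata if and only if it vanishes on each of them. Restriction to such a stratum is given by $\ch\F=\sum\ch\F_i$ on a product of semistable stacks, and is $Sp$-equivariant.
\end{proof}

So the bigrading descends to $H^*(Y)$. Any two Lagrangian splittings of $H_1(X;\C)$ are conjugate, so this bigrading is conjugate to the Hodge bigrading. In particular
\begin{equation}\label{eqhodge}
H^{p,q}(N)=0\quad\mbox{if }\max(p,q)>D .
\end{equation}

The following proposition contains Theorem \ref{thmhalf}. Its proof reads a ring isomorphism from leading coefficients in equivariant cohomology. This idea comes from the conjugation spaces of \cite{HHP} and the circle spaces of \cite{FM}.

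\begin{prop}\label{prophalf}
Let $U$ be a standard open set of $\M=\M_{(2m,2e,\emptyset)}$. Then $\kappa$ induces an isomorphism $H^*(U^c)\rightarrow H^*(U)$, and $\Psi^*\colon H^*(U)\rightarrow H^*(U^c)$ is injective.
\end{prop}
\begin{proof}
We use induction on $m$, and we first compare dimensions. By Lemma \ref{lemor} with $W=\emptyset$, a stratum is negligible unless $n_1,n_2$ are even and $w_1=w_2=\emptyset$. The remaining strata are perfect, by Lemma \ref{lemAB} and the induction hypothesis. They correspond under $\Psi$ to the strata of $\N_{m,e}$, and complex codimension $c$ corresponds to real codimension $4c$.

The complex strata are perfect because their Euler classes are not zero divisors. These Euler classes are $Sp$-invariant by Grothendieck--Riemann--Roch, and so have bidegree $(c,c)$. Starting from Proposition \ref{propfree} and subtracting the strata on both sides, we find
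\begin{equation}\label{eqdim}
\dim H^k(U)=\sum_{p+3q=k}\dim H^{p,q}(U^c).
\end{equation}

Next we lift $\kappa$ to a ring homomorphism $y\mapsto\hat y$ from $A$ to $H^*(\M)[u]$. For a polynomial $\varphi(z)$, let $\varphi(\E)$ be the sum of its values on the Chern roots of $\E$. For a generator $y=P_k(\F)/\lambda$ put $\hat y=\frac12\varphi(\E)/\lambda$, where
\[\varphi(z)=\begin{cases}(z^2-u^2)^k & \mbox{if }\sigma_*\lambda=\lambda;\\[2pt]
k\int_0^z(t^2-u^2)^{k-1}\,dt & \mbox{if }\sigma_*\lambda=-\lambda.\end{cases}\]
Setting $u=0$ recovers $\kappa(y)$.

Let $\rho\colon H^*(\M)[u]\rightarrow A[u]$ be the $\Q[u]$-linear map induced by $B\C^*\times\N_{m,e}\rightarrow\M$, $(\ell,F)\mapsto\Psi(\ell\otimes F)$. The parity of $\varphi$ matches that of $\lambda$, so the two summands of $\Psi$ contribute equally and $\rho(\hat y)=\varphi(u+\F)/\lambda$. In the first case $\varphi(u+z)=(2uz+z^2)^k$. In the second case $\varphi(u+z)=k\int_0^z(2ut+t^2)^{k-1}dt$ up to a constant, which the slant product kills. For generators, and hence for every $y\in A^{p,q}$, it follows that
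\begin{equation}\label{eqlead}
\rho(\hat y)=(2u)^qy+\sum_{i\geq1}u^{q-i}y_i,\qquad y_i\in A^{p+i,q+i}.
\end{equation}

Choose bihomogeneous elements $z\in A$ giving a basis of $H^*(U^c)$. By (\ref{eqlead}) the classes $\rho(u^i\hat z)$ have linearly independent leading terms in $H^*(U^c)[u]$. By (\ref{eqdim}), the $u^i\hat z$ therefore form a basis of $H^*(U)[u]$, and $\rho$ is injective on $H^*(U)[u]$. The restriction of $\rho$ to $H^*(U)$ factors through $\Psi^*$, so $\Psi^*$ is injective. Setting $u=0$ shows that the $\kappa(z)$ form a basis of $H^*(U)$.

It remains to show that $\kappa(y)$ vanishes on $U$ whenever $y\in A^{p,q}$ vanishes on $U^c$. Give $u$ bidegree $(1,1)$. If $z$ has bidegree $(p',q')$, then $\rho(u^i\hat z)$ is bihomogeneous with second degree $2q'+i$. So the expansion of $\hat y|_U$ involves only terms with $2q'+i=2q$, and their images have degree $q'+i\geq q$ in $u$. If the expansion were non-zero, $\rho(\hat y)|_{U^c}$ would have degree at least $q$ in $u$. This contradicts (\ref{eqlead}). Hence $\hat y|_U=0$, and so $\kappa(y)|_U=0$.
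\end{proof}

\subsection{Intersection Pairings}\label{secpair}

We return to the notation of Section \ref{secmain}. To compare integrals over different moduli spaces, we embed projective bundles over them in a single closed manifold. This is in the spirit of the master spaces of \cite{Th}.

Let $x,x'$ be real points, possibly equal, on circles $C,C'$, and put $T=\OO_x\oplus\OO_{x'}$. Consider coherent sheaves $G$ of rank $n$ and degree $d+1$ with a map $G\rightarrow T$ such that
\begin{enumerate}
\item the kernel is torsion free and its non-zero subsheaves have slope less than $\mu$;
\item every quotient of $G$ of positive rank has slope at least $\mu$.
\end{enumerate}
These are the semistable pairs of \cite[Definition 1.1]{HL} for a rational parameter slightly greater than $1$, and all of them are stable. By the main theorem of \cite[Section 1]{HL}, such pairs have no automorphisms and possess a fine projective moduli space. Its real points are the Real pairs, because an isomorphism from a pair to its conjugate is unique.

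By (1) the map is surjective, and its kernel $E'$ is a bundle of degree $d-1$. The pair is thus given by $E'$ and a class in $\Ext^1(T,E')$, which is non-zero by (2). Fix the class of $E'$, with stack $\M'$, and let $\Y$ be the complement of the zero section in $V_x\oplus V_{x'}$ over $\M'$. The Real pairs with $E'\in\M'$ then form an open substack
\[R\subset\Y\]
which is a closed manifold of dimension $n^2(g-1)+2n=4D$. Its orientation system is $\alpha_C\otimes\alpha_{C'}$.

The component in $V_{x'}$ is a section over $R$ that is transverse to zero. It vanishes where $G=E\oplus\OO_{x'}$, with $E$ an extension of $\OO_x$ by $E'$. There, (2) says that $E$ is a stable bundle of degree $d$, and this implies (1). The zero set is therefore the bundle of projective spaces $\mathbb P((E_x^\tau)^*)$ over the moduli space $M_x$ of these bundles $E$. Let $\PP_x$ be the corresponding Hecke stack, and let
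\[\iota_*\colon H^*(\PP_x;\alpha_C)\rightarrow H^{*+n}(\Y;\alpha_C\otimes\alpha_{C'})\]
be the Gysin map. If $y\in H^*(\PP_x;\alpha_C)$ has fibre integral $z$ on the stack of the bundles $E$, then
\begin{equation}\label{eqR}
\int_R\iota_*y=\pm\int_{M_x}z .
\end{equation}
All signs below are independent of the class being integrated.

\begin{proof}[Proof of Theorem \ref{thmpair} (2)]
Take $x=x'=x_s$ and $\M'=\M_{s-1}$. Since $w$ is separating, $[C_s]$ is a linear combination of $[C_1],\dots,[C_{s-1}]$; it is zero if $s=1$. By (\ref{eqMj}), $\kappa(b_s)=0$ in $H^*(\M_{s-1})$. So $\iota_*=0$ by Lemma \ref{lemjoin} (2). Every class on $\M_s$ is a fibre integral from $\PP_s$, and the result follows from (\ref{eqR}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpair} (1) for $s=1$]
Take $x=x'=x_1$ and $\M'=\M_0$. Then $R$ is orientable, and $SO(2)$ acts on it by rotating $T$.

At a fixed point the action lifts uniquely to $G$, which splits into weight spaces. The weights of $T$ are $\pm1$. A summand of any other weight would be both a subsheaf of the kernel and a quotient of $G$, which is impossible. Hence $G=F^+\oplus\sigma^*\overline{F^+}$ and $E'=\Psi(F)$, and (1) and (2) become the conditions of Definition \ref{defN}. Here $F^+$ is locally free, since otherwise it would have $F$ as a quotient. The fixed set is therefore $N$.

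The tangent space at a fixed point is a subquotient of an extension of $\Ext^1(E',E')^\tau$ by $V_x\otimes\R^2$, so its weights are $0$ and $\pm2$. The equivariant Euler class $\chi$ of the normal bundle of $N$ is thus $\pm(2u)^D$ plus terms of lower degree in $u$.

The map $R\rightarrow\M_0$ is invariant. For $y\in A^{p,q}$, the class $\hat y$ therefore defines an equivariant extension of $\kappa(y)$, and its restriction to $N$ is $\rho(\hat y)$. Suppose that $p+3q=4D$. Then $\max(p,q)\geq D$, with equality only if $p=q=D$. By (\ref{eqhodge}), every term of (\ref{eqlead}) vanishes on $N$, except for the leading term when $p=q=D$. The localisation formula \cite{AB2} gives
\[\int_R\kappa(y)=\int_N\frac{\rho(\hat y)}{\chi}=\pm\int_Ny .\]
Both outer terms vanish when $p+3q\neq4D$, so they agree for all $y\in A$. Lemma \ref{lemfibre}, (\ref{eqR}) and (\ref{eqproj}) now give
\[\int_M\kappa(y)=\pm\int_R\iota_*(\bar\eps\,\kappa(y))=\pm\frac12\int_R\kappa(yb_1)=\pm\frac12\int_Nyb_1 .\qedhere\]
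\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpair} (1) for $s\geq3$]
Take $x=x_s$, $x'=x_{s-1}$ and $\M'=\M_{s-1}$. Enlarging $E'$ at $x_s$ makes $C_s$ odd, whereas enlarging it at $x_{s-1}$ makes $C_{s-1}$ even. So $R$ contains projective bundles over both $M$ and the moduli space $M_{s-2}$ of stable bundles in $\M_{s-2}$.

Let $z\in H^*(\M_s)$, and put
\[y_1=\pi_*^{-1}z\in H^*(\PP_s;\alpha_{C_s}),\qquad y_2=\pi_*^{-1}\Theta_sz\in H^*(\PP_{s-1};\alpha_{C_{s-1}}).\]
Both classes have fibre integral $\Theta_sz$ on $\M_{s-1}$. Up to sign, $\iota_*y_1$ and $\iota_*y_2$ therefore have the same fibre integral along $\Y\rightarrow\M_{s-1}$. This fibre integration is injective, because $H^*(\M_{s-1};\alpha_{C_{s-1}}\otimes\alpha_{C_s})=0$ by Lemma \ref{lemtwist}. Hence $\iota_*y_1=\pm\iota_*y_2$. Applying (\ref{eqR}) at both points, we obtain
\[\int_Mz=\pm\int_{M_{s-2}}\Theta_{s-1}\Theta_sz .\]
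By (\ref{eqtheta}), $\Theta_{s-1}\Theta_s$ kills any monomial that omits $\zeta_{s-1}$ or $\zeta_s$. In any other monomial it replaces $\zeta_{s-1}\zeta_s$ with $\pm\kappa(b_{s-1}b_s)$. The result follows by induction on $s$.
\end{proof}

\subsection{The Kirwan Map}

If $w$ is separating, then Theorem \ref{thmpair} (2) shows that the Kirwan map misses the top class of $M$. If $w$ is not separating and $n=2$, then every stratum is negligible by Lemma \ref{lemor} (2) with $W=w$, so the Kirwan map is an isomorphism, as in \cite{B2}. Two cases of Theorem \ref{thmsurj} remain.

\subsubsection{Case: $s=1$}

\begin{prop}\label{propone}
Let $C$ be a non-separating real circle and let $n$ be even.
\begin{enumerate}
\item If $\gamma=(n,d,\{C\})$, then $H^*(\M_\gamma)\rightarrow H^*(U)$ is surjective for every standard open set $U$.
\item If $\gamma'=(n,d-1,\emptyset)$, then $\Psi^*$ is injective on $H^*(U';\alpha_C)$ for every standard open set $U'$.
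\end{enumerate}
\end{prop}
\begin{proof}
We prove both statements, for all odd $d$, by induction on $n$.

(1) Apply Lemma \ref{lemor} with $W=\{C\}$. In a stratum that is not negligible, both ranks are even, and one factor has no odd circles and coefficients $\alpha_C$. The stratum is perfect by Lemma \ref{lemAB} and statement (2) in lower rank.

(2) Let $U'=\{\delta\leq h\}$ be non-empty, and put $U=\{\delta\leq h\}\subset\M_\gamma$. Let $\PP$ be the stack of pairs $E'\subset E$ at a point of $C$. The image of $E'$ in a quotient of $E$ has the same rank and no greater degree. So $\delta(E)\leq\delta(E')$, and $\pi'^{-1}U'\subset\pi^{-1}U$. We claim that all of the maps
\begin{equation}\label{eqchain}
H^*(\M_{\gamma'})\rightarrow H^*(\PP)\rightarrow H^*(\pi^{-1}U)\rightarrow H^*(\pi'^{-1}U')
\end{equation}
are surjective. The first is surjective by (\ref{eqMj}), whose proof did not use coprimality. Lemma \ref{lemor} (3) with $W=\emptyset$ gives $H^*(U;\alpha_C)=0$, so $H^*(\pi^{-1}U)=H^*(U)$. The second map is then surjective by (1).

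For the third map, we stratify $\pi^{-1}U\setminus\pi'^{-1}U'$ by the preimages under the submersion $\pi'$ of the strata $\mathcal S(\gamma_1,\gamma_2)$ outside $U'$. At a point of such a preimage, let $E_1\subset E'$ be the canonical subbundle and $E_2'$ the quotient. If $E_1$ were not saturated in $E$, then $E_2'$ would be a quotient of $E$. This is impossible, since $\delta(E)\leq h<\delta(E')$. So $E_2=E/E_1$ is a bundle containing $E_2'$. Moreover $\delta(E)=\delta(E_2)$, because $E_1$ has no non-zero map to a bundle with slopes less than $\nu$.

The preimage is therefore the stack of all extensions of $E_2$ by $E_1$ over $\M^+_{\gamma_1}\times Y$, where
\[Y=\{E_2'\subset E_2 \mid E_2'\in\M^-_{\gamma_2},\ \delta(E_2)\leq h\}.\]
It is homotopy equivalent to this product, and its normal bundle is $\Ext^1(E_1,E_2')^\tau$. By Lemma \ref{lemor} with $W=\emptyset$, the first factor has no cohomology with the relevant coefficients unless $n_1$ is even and $w_1=\emptyset$. In that case the coefficients are trivial, and the stratum is perfect by Proposition \ref{prophalf} and Lemma \ref{lemAB}. This proves the claim.

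The composite (\ref{eqchain}) factors through $H^*(U')$, so $H^*(U')\rightarrow H^*(\pi'^{-1}U')$ is onto. By the Gysin sequence, multiplication by $\eps$ embeds $H^*(U';\alpha_C)$ in $H^*(U')$. Since $\Psi^*$ is injective on $H^*(U')$ by Proposition \ref{prophalf}, it is injective on $H^*(U';\alpha_C)$.
\end{proof}

Taking $U=\M^{ss}_\gamma$ in (1) proves Theorem \ref{thmsurj} for $s=1$.

\subsubsection{Case: $s\geq3$ and $n\geq4$}

Let $W=w$ be non-separating, so that $g\geq s\geq3$, and take $\nu$ close to $\mu$. We will find classes that are non-zero on $M$ but pair trivially with the whole image of the Kirwan map.

Put $f=\lceil\mu\rceil$ and $l=nf-d$. Coprimality gives $l\neq m$. After dualising the bundles if necessary, we may assume that $1\leq l\leq m-1$. Set
\[k_0=2(n-2)(g-1)+2l .\]

\begin{lemma}\label{leminj}
The Kirwan map is injective in degrees less than $k_0+s$.
\end{lemma}
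\begin{proof}
We first claim that, for $n_i$ even and $w_i\subset W$, the group $H^k(\M^\pm_{\gamma_i};L_{\gamma_i})$ vanishes when $k<(n_i-1)|W\setminus w_i|$. This holds on the whole stack by Lemma \ref{lemtwist}. If $n_i=2$, then all strata of $\M_{\gamma_i}$ are negligible. Otherwise those that are not negligible have codimension at least
\[2(n_i-2)(g-1)+2=(n_i-1)g+(n_i-3)(g-2)>(n_i-1)g .\]
So restriction from the whole stack is onto in degrees less than $(n_i-1)g$, and the claim follows.

Now take a stratum of $\M_{(n,d,W)}$ that is not negligible. By Lemma \ref{lemor}, both ranks are even and $W$ is the disjoint union of $w_1$ and $w_2$. By the claim and (\ref{eqcodim}), the stratum contributes only in degrees at least
\[k_1=n_1n_2(g-1)+(n_2d_1-n_1d_2)+(n_1-1)|w_2|+(n_2-1)|w_1| .\]
It suffices to show that $k_1\geq k_0+s$. Note that $2f-1<2\mu<2f$, and that the last two terms add up to at least $s$.
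\begin{itemize}
\item If $n_1=2$, then $d_1\geq2f$, so $n_2d_1-n_1d_2=nd_1-2d\geq2l$.
\item If $n_2=2$ and $d_2\leq2f-2$, then $n_2d_1-n_1d_2\geq2n-2l\geq2l$.
\item If $n_2=2$ and $d_2=2f-1$, then $w_2$ is non-empty. The last three terms add up to at least $(n-2l)+s+(n-4)$, which is at least $2l+s$ because $l\leq m-1$.
\item If $n_1,n_2\geq4$, then $n_1n_2-2(n-2)\geq2n-12$. As $n\geq8$, we have $(2n-12)(g-1)\geq n\geq2l$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsurj} in the remaining case]
We use a relation of Mumford's type on $N$. The stratum of $\N_{m,e}$ on which $F_1$ is a line bundle of degree $f$ has complex codimension $c=(m-1)(g-1)+mf-e$, and $4c=k_0+2$. By Lemma \ref{lemSp} its Gysin class extends to an element of $A$. Let $\beta$ be the component of bidegree $(c,c)$ of such an extension. Then $\beta$ restricts to the Euler class on the stratum. It vanishes on $\N^-_{m,e}$, and hence on $N$.

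Restrict to the copy of $B\C^*$ given by scaling $F_1$ in a fixed bundle $F_1\oplus F_2$. This sends $\beta$ to $\pm u^c$. It kills all classes of odd degree, and it kills $b_0$ because $m\geq2$. So in the free graded commutative algebra $H^*(B\g)$ of Proposition \ref{propgauge}, the class $\kappa(\beta)$ is non-zero modulo the odd generators. It is therefore not a zero divisor.

This algebra has $g$ generators of degree one. Multiply $\kappa(\beta)$ by all products of at most $s-3$ of them. We obtain $\sum_{i\leq s-3}\binom gi$ independent classes of degree less than $k_0+s$, and by Lemma \ref{leminj} they remain independent on $M$. Since $\beta$ vanishes on $N$, Theorem \ref{thmpair} shows that they are orthogonal to the image of the Kirwan map. By Poincar\'e duality, the orthogonal complement of the image has the same dimension as the cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmring}]
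By Poincar\'e duality on $M$, the kernel of the surjection $A\otimes\Lambda(\zeta_2,\dots,\zeta_s)\rightarrow H^*(M)$ is the radical of the pairing in Theorem \ref{thmpair} (1). This radical is $I\otimes\Lambda(\zeta_2,\dots,\zeta_s)$, where $I$ consists of those $y$ with $\int_Nyy'b_1\cdots b_s=0$ for all $y'\in A$. By Lemma \ref{lemSp} and Poincar\'e duality on $N$, the ideal $I$ is the preimage of $\Ann(b_1\cdots b_s)$.

For the last assertion, the ring $H^*(N)$ with its action of $Sp$ depends only on $g$, $n$ and $d$. Furthermore $Sp$ acts transitively on Lagrangian splittings of $H_1(X)$ with a chosen non-zero vector in the first summand.
\end{proof}

\subsection{The Quaternionic Case}\label{secquat}

\begin{proof}[Proof of Theorem \ref{thmquat}]
The stack is now a component of the equivariant mapping space for an involution of $BU(2m)$ with fixed set $BSp(m)$; see \cite{We}. The map $U(2m)/Sp(m)\rightarrow\Phi$ is a rational equivalence, so the proof of Proposition \ref{propfree} applies. The bundle $\Psi(F)=F\oplus\sigma^*\overline F$ also has a natural Quaternionic structure, and $E_1^*\otimes E_2$ is Real when $E_1$ and $E_2$ are Quaternionic.

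Strata with odd ranks occur only when $r=0$. They are negligible by the second case in the proof of Lemma \ref{lemor} (2). For even ranks we may compute $o$ by fixing one of the bundles to be of the form $\Psi(F)$. Then $R\Hom(E_1,E_2)^\tau$ is complex, so $o$ is trivial. Lemma \ref{lemAB} and Proposition \ref{prophalf} now hold with the same proofs.
\end{proof}

\section{Tables of Components}\label{sectables}

Let $n\geq4$ be even and coprime to $d$. The following table counts the components of the real locus in genus two and three. Theorem \ref{thmpair} applies to all of them, and Theorem \ref{thmring} gives the cohomology rings of those counted under ``Surjective''. In any genus this accounts for the whole real locus when $r=2$, or when $r=1$ and $a=1$.

\[\renewcommand{\arraystretch}{1.35}
\begin{array}{|c||c|c|c|}\hline
\mbox{Type} & \mbox{Surjective} & \mbox{Non-separating, } s\geq3 & \mbox{Separating}\\ \hline\hline
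(2,1,0) & 0 & 0 & 1\\ \hline
(2,1,1),\ (3,1,1) & 1 & 0 & 0\\ \hline
(2,2,1),\ (3,2,0),\ (3,2,1) & 2 & 0 & 0\\ \hline
(2,3,0) & 3 & 0 & 1\\ \hline
(3,3,1) & 3 & 1 & 0\\ \hline
(3,4,0) & 4 & 4 & 0\\ \hline
\end{array}\]

When $n=2$, the variety $N$ is the Jacobian and $\Ann(b_1\cdots b_s)=(b_1,\dots,b_s)$. Theorem \ref{thmring} then gives an exterior algebra on $g$ classes of degree one and $g-1$ classes of degree three. This recovers the rational case of the main theorem of \cite{B2}, whose exceptional class is our separating one.

When $n=4$, we may assume that $d=3$ after tensoring and dualising. Then $N$ is the bundle $\mathbb P(\F_x)$ of projective lines over the complex moduli space of rank two and degree one. So the rank four Real pairings are determined by the classical rank two pairings.

Finally, when $r>0$ the Poincar\'e series of the ring in Theorem \ref{thmquat} agrees with the mod $2$ series computed in \cite{LS}.

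\end{document}
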